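\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\mfN}{\mathfrak{N}}
\newcommand{\Cst}{\mathfrak{C}^{st}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\Sch}{\mathbf{Sch}}
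\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\setcounter{tocdepth}{1}

\title[Thom spectra of coherent complexes]{Virtual fundamental classes and Thom spectra of coherent complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levine's theorem that the intrinsic stable normal cone, its fundamental class and the virtual fundamental class are well defined in equivariant motivic stable homotopy theory. We extend the Thom spectrum from two-term perfect complexes to complexes of coherent sheaves, and apply this functor to the obstruction theory. The construction uses neither stacks nor Jouanolou covers, and the base need not be affine.
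\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:Intro}

Behrend and Fantechi \cite{BF} attach a virtual fundamental class to a scheme $Z$ with a perfect obstruction theory $\phi:E\to\LL_{Z/B}$. They embed the intrinsic normal cone of $Z$ in a vector bundle stack and intersect with the zero section. Levine \cite{Levine} lifted this class from the Chow groups to the motivic sphere spectrum $\mS_B$, and hence to every motivic ring spectrum, oriented or not. He works in Hoyois' equivariant stable homotopy category $\SH^G(B)$, with $G$ tame and $Z$ a $G$-quasi-projective $B$-scheme.

Write $X(v)_B$ for the Borel-Moore motive of $X$ twisted by $v$, and $\mfC_i$ for the normal cone of a closed immersion $i:Z\to M$ with $M$ smooth over $B$. The main theorem of \cite{Levine} has three parts, which are Theorem 3.2, Lemma 4.2 and Proposition 7.2 there.
\begin{enumerate}
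\item[(A)] The objects $\mfC_i(\Omega_M)_B$ are canonically isomorphic to a single object $\Cst_Z$, the intrinsic stable normal cone.
\item[(B)] The classes $[\mfC_i]:\mfC_i(\Omega_M)_B\to\mS_B$ given by specialization to the normal cone define a single class $[\Cst_Z]:\Cst_Z\to\mS_B$.
\item[(C)] For $B$ affine, $\phi$ determines a morphism $\Phi:Z(E)_B\to\Cst_Z$, and so a class $[Z,\phi]^\vir=[\Cst_Z]\circ\Phi$. The morphism is built from a closed immersion, a Jouanolou cover, an obstruction theory induced on the cover, and a reduced normalized representative of the latter. It is independent of all four choices.
\end{enumerate}

Most of the work in \cite{Levine} goes into (C), where the auxiliary objects have to be constructed and then compared one at a time. Our observation is that (C) is an instance of functoriality, once Thom spectra are defined for complexes that need not be perfect. For a complex $A=(A_1\to A_0)$ on $Z$, with $A_0$ locally free and $A_1$ merely coherent, put
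\[
\Th(A):=\V(A_1)(A_0)_Z\in\SH^G(Z),\qquad \V(A_1)=\Spec\Sym A_1.
\]
We show that $\Th$ is functorial for those morphisms of the derived category that are bijective on $h_0$ and surjective on $h_1$. This is exactly the condition that defines an obstruction theory. If $\sI$ is the ideal of $Z$ in $M$, we therefore have
\[
\Sigma^E1_Z\cong\Th(E)\xrightarrow{\Th(\phi)}\Th(\sI/\sI^2\to i^*\Omega_M)=\V(\sI/\sI^2)(\Omega_M)_Z\longrightarrow\mfC_i(\Omega_M)_Z,
\]
where the last arrow is restriction to a closed subscheme. Pushing forward to $B$ gives $\Phi$. The only choice left is $i$, and one commutative square removes it (Theorem~\ref{thm:Vir}). We need no existence or uniqueness results for induced obstruction theories or their representatives, and no affineness hypothesis. Those objects appear only in Theorem~\ref{thm:Jouanolou}, where we check that Levine's formula computes our morphism for every set of choices. Parts (A) and (B) are Theorems~\ref{thm:Cone} and~\ref{thm:Fund}. From \cite{Levine} we take only the setting and the definitions.

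For (B) we specialize by comparing the fibers of the deformation space at $t=0$ and $t=1$. Levine uses a boundary map instead, and Proposition~\ref{prop:Boundary} identifies the two classes. A sign needs attention here. The special fiber can be identified with $\mfC_i$ by sending $f\in\sI$ to $f/t$ or to $-f/t$, and \cite{Levine} does not spell out the choice. For the boundary formula, (B) holds with the second identification and fails in general with the first (Example~\ref{ex:Sign}).

The other known route to these classes goes through stacks. Khan \cite{Khan} constructs virtual classes in non-oriented theories on derived Artin stacks, and treats perfect obstruction theories in the sense of Aranha-Pstr\k{a}gowski \cite{AP}. That approach applies to many more spaces than ours. It rests on an extension of the six operations to Artin stacks, including non-representable morphisms (see also \cite{ChDA}), and on homotopy invariance for vector bundle stacks. On $[Z/G]$ it yields a Borel-type theory, which differs from $\SH^G$ \cite[\S1.4]{KR}. Khan and Ravi \cite{KR} do construct classes in the genuine equivariant theory, but from a quasi-smooth derived structure, and there are obstructions to lifting a perfect obstruction theory to such a structure \cite{Schurg}. The proof given here uses the six operations on schemes only.

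Several of our ideas have earlier sources. The object $\Th(A)$ stands in for the Borel-Moore motive of the cone stack $h^1/h^0(A^\vee)$ of \cite[\S2]{BF}, in the spirit of \cite[Remark 3.5]{Levine}. Siebert \cite{Siebert} avoids stacks in the case of Chow groups by transporting cones along quasi-isomorphisms, and this is the closest precedent for \S\ref{sec:Thom}. Comparing two choices through their product is the device of \cite[Example 4.2.6]{Fulton}, and our proof of (A) is a condensed form of Levine's. The passage from chain maps to the derived category is modeled on the theory of determinants \cite{KM}. A specialization map between the fibers at $0$ and $1$ is used for monodromic sheaves by Drinfeld-Gaitsgory \cite{DG}.

We fix notation in \S\ref{sec:Background}, and prove (A) and (B) in \S\ref{sec:Cone} and \S\ref{sec:Fund}. The functor $\Th$ is constructed in \S\ref{sec:Thom} and the virtual class in \S\ref{sec:Vir}. In \S\ref{sec:Comp} we compare with the formulas of \cite{Levine}.

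\section{Background on the six operations}\label{sec:Background}

As in \cite{Levine}, $B$ is quasi-projective over a noetherian affine scheme $U$, and $G$ is the pull-back of a flat, finitely presented, linearly reductive group scheme over $U$ for which $U$ has the resolution property. Schemes are objects of the category $\Sch^G/B$ of $G$-quasi-projective $B$-schemes. We write $\pi_X:X\to B$ for the structure morphism and $\Omega_X$ for $\Omega_{X/B}$. All sheaves and morphisms are $G$-equivariant.

Every coherent sheaf $N$ is a quotient of a locally free coherent sheaf \cite[Lemma 2.11]{Hoyois}, so $\V(N):=\Spec\Sym N$ is again in $\Sch^G/B$. A \emph{complex} is a bounded complex of coherent sheaves, indexed homologically, and a \emph{two-term} complex lives in degrees $1$ and $0$. We write $D^b_G(X)$ for the derived category of complexes. It is a full subcategory of the derived category of quasi-coherent $G$-sheaves.

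We use the following standard properties of $\SH^G$. See \cite[Theorem 1.1 and \S6]{Hoyois}, and \cite{Ayoub, CD} for the underlying formalism. For the twists see \cite[Proposition 4.1.1]{Riou} and \cite{KM, Knudsen}.

\smallskip\noindent
(P1) The functors $f_!$ satisfy base change and the projection formula, and $f_!=f_*$ for $f$ proper. A closed immersion $s$ with open complement $j$ gives a natural distinguished triangle $j_!j^*\to\id\to s_*s^*\to j_!j^*[1]$.

\smallskip\noindent
(P2) A virtual vector bundle $v$ on $X$ gives an autoequivalence $\Sigma^v=\Sigma^v1_X\wedge(-)$ of $\SH^G(X)$, additive in $v$ and compatible with pull-back. A perfect complex defines a virtual bundle, functorially for isomorphisms in $D^b_G(X)$. Exact sequences $0\to E'\to E\to E''\to0$ give natural and associative isomorphisms $E\cong E'+E''$. For a two-term complex $F$ of locally free sheaves there is an isomorphism
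\begin{equation}\label{eqn:Euler}
F+F_1\cong F_0,
\end{equation}
natural in $F$ and additive in exact sequences. For the acyclic complex $F=(K\xrightarrow{\id}K)$ it is the identity of $K$. We omit pull-backs from the notation for twists.

\smallskip\noindent
(P3) For $f:Y\to X$ smooth, $f^*$ has a left adjoint $f_\#$. There is a purity isomorphism $f_!\Sigma^{\Omega_f}\cong f_\#$, compatible with base change and, through the exact sequence of differentials, with composition. This gives the \emph{trace}
\[
\tr(f):f_!\Sigma^{\Omega_f}f^*\cong f_\#f^*\to\id.
\]
The trace is smash product with $f_\#1_Y\to1_X$. So if $f'$ is the base change of $f$ along $a:X'\to X$, then $a^*\tr(f)=\tr(f')a^*$ and $\tr(f)a_!=a_!\tr(f')$ under the exchange isomorphisms.

\smallskip\noindent
(P4) If $f$ is an affine space bundle, that is, a torsor under a vector bundle, then $\tr(f)$ and $\id\to f_*f^*$ are isomorphisms.
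\smallskip

For $a:X\to S$ and a virtual bundle $v$ on $X$, put
\[
X(v)_S:=a_!\Sigma^v1_X\in\SH^G(S).
\]
Thus $X(E)_B$ is the object written $X(\V(E))_{\mathrm{B.M.}}$ in \cite{Levine}. For a smooth $f:Y\to X$ and a closed immersion $k:X'\to X$, the trace and the unit $\id\to k_*k^*=k_!k^*$ give maps
\[
\tr(f):Y(v+\Omega_f)_S\to X(v)_S,\qquad \res:X(v)_S\to X'(v)_S.
\]
Levine calls these smooth push-forward and proper pull-back. Both are compatible with composition and with base change in $S$.

\begin{lemma}\label{lem:TrRes}
With $f$ and $k$ as above, let $f':Y'\to X'$ and $k':Y'\to Y$ be their base changes. Then $\res\circ\tr(f)=\tr(f')\circ\res$.
\end{lemma}

\begin{proof}
This is the naturality of $\tr(f)$ with respect to the unit $\Sigma^v1_X\to k_!k^*\Sigma^v1_X$. Indeed $f^*$ takes the unit for $k$ to the unit for $k'$, and $\tr(f)k_!=k_!\tr(f')$.
\end{proof}

Our affine space bundles arise as follows. An exact sequence of coherent sheaves $0\to N\to N'\to K\to0$ with $K$ locally free splits locally, once we forget $G$. Hence
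\begin{equation}\label{eqn:Torsor}
\V(N')\to\V(N)\text{ is a $\V(K)$-torsor, and }\Omega_{\V(N')/\V(N)}=K,
\end{equation}
where $dn'$ corresponds to the image of $n'\in N'$ in $K$.

The next lemma will be applied to embeddings in \S\ref{sec:Cone} and to frames in \S\ref{sec:Thom}. The colimit is an ordinary categorical one.

\begin{lemma}\label{lem:Constant}
Let $\sJ$ be a category with an object $o$, an endofunctor $x\mapsto x*o$, and morphisms $x\xleftarrow{l_x}x*o\xrightarrow{r_x}o$ that are natural in $x$. Let $H$ be a functor on $\sJ$ that takes all morphisms to isomorphisms. Then $\colim H$ exists, and each $H(x)\to\colim H$ is an isomorphism.
\end{lemma}

\begin{proof}
By naturality, the isomorphisms $c_x:=H(r_x)H(l_x)^{-1}:H(x)\to H(o)$ form a cocone. Any cocone $(b_x)$ satisfies $b_xH(l_x)=b_{x*o}=b_oH(r_x)$, that is, $b_x=b_oc_x$. This factorization is unique because the $c_x$ are invertible.
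\end{proof}

\section{The intrinsic stable normal cone}\label{sec:Cone}

Fix $Z\in\Sch^G/B$. An \emph{embedding} is a closed immersion $i:Z\to M$ with $M$ smooth over $B$. Embeddings exist because $Z$ is $G$-quasi-projective. A morphism $g:i'\to i$ of embeddings is a smooth morphism $g:M'\to M$ with $gi'=i$. For an embedding $i$ with ideal $\sI$, put
\[
L_i:=(\sI/\sI^2\xrightarrow{d}i^*\Omega_M),\qquad \mfN_i:=\V(\sI/\sI^2),\qquad D_i:=\Spec\sO_M[t,t^{-1}\sI].
\]
The normal cone $\mfC_i=\Spec\bigoplus_n\sI^n/\sI^{n+1}$ is closed in $\mfN_i$. The deformation space $D_i\to\A^1_B$ is $M\times(\A^1\setminus0)$ where $t\ne0$. We identify its fiber at $t=0$ with $\mfC_i$ by letting the class of $f\in\sI$ correspond to $f/t$. A morphism $g:i'\to i$ induces a chain map $L(g):L_i\to L_{i'}$ and morphisms $\mfN(g)$, $\mfC(g)$ and $D(g)$.

\begin{lemma}\label{lem:Local}
Let $g:i'\to i$ be a morphism of embeddings and let $K=i'^*\Omega_g$.
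\begin{enumerate}
\item $L(g)$ is injective with cokernel $(K\xrightarrow{\id}K)$. In particular, $\mfN(g)$ is a $\V(K)$-torsor.
\item $\mfC_{i'}=\mfN(g)^{-1}(\mfC_i)$. Hence $\mfC(g)$ is a $\V(K)$-torsor, and \eqref{eqn:Torsor} identifies $\Omega_{\mfC(g)}$ with $K$.
\item $D(g)$ is smooth. Multiplication by $t^{-1}$, defined where $t\neq0$, extends to an isomorphism from the pull-back of $\Omega_g$ to $\Omega_{D(g)}$. At $t=0$ this is the identification in {\rm(2)}, and at $t=1$ it is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
All the maps are canonical; the extension in (3) is unique because $t$ is not a zero divisor. So we may forget $G$ and work locally near a point of $Z$. Choose functions $x_1,\dots,x_n$ such that $(g,x):M'\to M\times\A^n$ is \'etale. After subtracting functions pulled back from $M$, we may assume that the $x_k$ vanish on $Z$. A section of an \'etale morphism is open, so after shrinking we may assume that $Z$ is the inverse image of $Z\times0$. Now
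\[
\sO_M[x][t,t^{-1}\sI,t^{-1}x]=\sO_M[t,t^{-1}\sI][y],\qquad y_k=x_k/t.
\]
By flat base change, $D_{i'}$ is therefore \'etale over $D_i\times\A^n$, and $\mfC_{i'}=\mfC_i\times\A^n$ with linear coordinates $y_k$ on the second factor. In particular the conormal sheaf of $i'$ is $\sI/\sI^2\oplus\bigoplus_k\sO_Z\,x_k$. The $dx_k$ form a basis of $\Omega_g$, and the $dy_k=t^{-1}dx_k$ form a basis of $\Omega_{D(g)}$. All three statements follow.
\end{proof}

Using $\Omega_{M'}\cong\Omega_M+\Omega_g$ and (P4), we obtain isomorphisms
\[
\tr(\mfC(g)):\mfC_{i'}(\Omega_{M'})_B\xrightarrow{\sim}\mfC_i(\Omega_M)_B.
\]

\begin{theorem}\label{thm:Cone}
There is an object $\Cst_Z\in\SH^G(B)$, together with isomorphisms $\alpha_i:\Cst_Z\to\mfC_i(\Omega_M)_B$ for all embeddings $i$, such that $\tr(\mfC(g))\circ\alpha_{i'}=\alpha_i$ for every $g:i'\to i$.
\end{theorem}

\begin{proof}
Traces are compatible with composition and the isomorphisms in (P2) are associative, so $i\mapsto\mfC_i(\Omega_M)_B$ is a functor on embeddings. Fix an embedding $o:Z\to M_o$ and apply Lemma~\ref{lem:Constant}, with $i*o=(i,o):Z\to M\times_BM_o$ and the two projections. Let $\Cst_Z$ be the colimit and let the $\alpha_i$ be the inverses of its structure maps.
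\end{proof}

Levine's comparison isomorphism $\psi_{i,i'}$ is defined through the two projections of $M\times_BM'$, so it equals $\alpha_i\alpha_{i'}^{-1}$. This proves (A).

\section{The fundamental class}\label{sec:Fund}

Let $\pi:\A^1_B\to B$ be the projection, $j$ the inclusion of $\A^1_B\setminus0$, $q=\pi j$, and $s_c$ the section $t=c$ of $\pi$. For $\sK\in\SH^G(\A^1_B)$, let
\[
\ev_c:\pi_*\sK\to s_c^*\sK
\]
be $s_c^*$ of the counit $\pi^*\pi_*\sK\to\sK$, or equivalently $\pi_*$ of the unit $\sK\to s_{c*}s_c^*\sK$.

\begin{lemma}\label{lem:Contract}
If $j^*\sK\cong q^*\sX$ for some $\sX\in\SH^G(B)$, then $\ev_0$ is an isomorphism.
\end{lemma}

\begin{proof}
By (P1), the fiber of $\ev_0$ is $\pi_*j_!j^*\sK$, which depends only on $j^*\sK$. So we may take $\sK=\pi^*\sX$. Then $\ev_0$ is inverse to the isomorphism $\sX\to\pi_*\pi^*\sX$ of (P4).
\end{proof}

For such $\sK$ we define the specialization map
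\[
\spe:=\ev_1\circ\ev_0^{-1}:s_0^*\sK\to s_1^*\sK.
\]
It is natural for all morphisms between such objects, including those that are not constant over $\A^1_B\setminus0$. By base change, the lemma applies to $\sK_i:=D_i(\Omega_M)_{\A^1_B}$, with $\sX=M(\Omega_M)_B$.

\begin{definition}\label{def:Fund}
The \emph{fundamental class} of $\mfC_i$ is the composition
\[
[\mfC_i]:\mfC_i(\Omega_M)_B\xrightarrow{\spe}M(\Omega_M)_B\xrightarrow{\tr(\pi_M)}\mS_B.
\]
\end{definition}

\begin{theorem}\label{thm:Fund}
The class $[\Cst_Z]:=[\mfC_i]\circ\alpha_i\in\mS_B^{0,0}(\Cst_Z)$ does not depend on $i$.
\end{theorem}

\begin{proof}
Any two embeddings receive morphisms from their product, so it suffices to consider a morphism $g:i'\to i$. Lemma~\ref{lem:Local}(3) gives a map $\tr(D(g)):\sK_{i'}\to\sK_i$ whose fibers at $0$ and $1$ are $\tr(\mfC(g))$ and $\tr(g)$. By naturality of $\spe$,
\[
[\mfC_i]\circ\tr(\mfC(g))=\tr(\pi_M)\circ\tr(g)\circ\spe=[\mfC_{i'}].\qedhere
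\]
\end{proof}

\section{The Thom spectrum of a coherent complex}\label{sec:Thom}

Fix $S\in\Sch^G/B$. Call a chain map, or a morphism in $D^b_G(S)$, \emph{admissible} if it is bijective on $h_0$ and surjective on $h_1$.

A \emph{frame} of a complex $A$ is a locally free coherent sheaf $P$, placed in degree $0$, together with a chain map $P\to A$ that is surjective on $h_0$. Frames exist by the resolution property. An \emph{inclusion of frames} $P\subset P'$ is an injective map over $A$ with locally free cokernel. For a frame $P$, put
\[
N_A(P):=P\times_{A_0}(A_1/dA_2).
\]
This coherent sheaf sits in the exact sequence
\begin{equation}\label{eqn:Four}
0\to h_1(A)\to N_A(P)\to P\to h_0(A)\to0.
\end{equation}

\begin{lemma}\label{lem:Frames}
Let $P$ be a frame of $A$.
\begin{enumerate}
\item An inclusion of frames $P\subset P'$ with cokernel $K$ gives an exact sequence $0\to N_A(P)\to N_A(P')\to K\to0$.
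\item If $\chi:A\to A'$ is an admissible chain map, then $P$ is a frame of $A'$ and $N_A(P)\to N_{A'}(P)$ is surjective. It is bijective if $\chi$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $N_A(P')\to P'\to K$ is $N_A(P)$ by definition. This map is onto because $P'=P+\ker(P'\to h_0(A))$. Part (2) is the five lemma applied to \eqref{eqn:Four}.
\end{proof}

Put $H_A(P):=\V(N_A(P))(P)_S$. For $P\subset P'$ with cokernel $K$, the map $\V(N_A(P'))\to\V(N_A(P))$ is a $\V(K)$-torsor by \eqref{eqn:Torsor}, and $P'\cong P+K$. Its trace is therefore an isomorphism $H_A(P')\to H_A(P)$. These isomorphisms compose correctly, since for $P\subset P'\subset P''$ the exact sequence of differentials is $0\to P'/P\to P''/P\to P''/P'\to0$. So $H_A$ is a functor on the opposite of the category of frames and inclusions. Lemma~\ref{lem:Constant} applies to it, with $o$ any frame and $P*o=P\oplus o$.

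\begin{definition}
The \emph{Thom spectrum} of $A$ is $\Th(A):=\colim_PH_A(P)\in\SH^G(S)$.
\end{definition}

Each $H_A(P)\to\Th(A)$ is an isomorphism. Only $h_0$ and $h_1$ matter in this definition, so it is meant for complexes with homology in those two degrees.

\begin{proposition}\label{prop:Functor}
$\Th$ is a functor for admissible morphisms in $D^b_G(S)$.
\end{proposition}

\begin{proof}
Let $\chi:A\to A'$ be an admissible chain map. By Lemma~\ref{lem:Frames}(2), $\V(N_{A'}(P))$ is closed in $\V(N_A(P))$, so we have $\res:H_A(P)\to H_{A'}(P)$. For $P\subset P'$, the two closed immersions form a map of $\V(P'/P)$-torsors, hence a cartesian square. By Lemma~\ref{lem:TrRes} the restriction maps are natural in $P$, so they induce $\Th(\chi):\Th(A)\to\Th(A')$. This makes $\Th$ a functor for admissible chain maps. It inverts quasi-isomorphisms by Lemma~\ref{lem:Frames}(2).

The two inclusions of $A$ in its mapping cylinder are sections of one quasi-isomorphism, so they have the same image under $\Th$. Hence homotopic admissible chain maps have the same image. An admissible morphism in $D^b_G(S)$ is a fraction $\chi s^{-1}$, with $s$ a quasi-isomorphism and $\chi$ an admissible chain map, and we send it to $\Th(\chi)\Th(s)^{-1}$. The diagrams that define equality and composition of such fractions commute up to homotopy and contain only admissible maps. So this is well defined and functorial.
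\end{proof}

If $A$ is a two-term complex with $A_0$ locally free, then $A_0$ is a frame and $N_A(A_0)=A_1$. We use this frame to identify $\Th(A)$ with $\V(A_1)(A_0)_S$.

\begin{lemma}\label{lem:TwoTerm}
Let $\chi:A\to A'$ be a chain map of two-term complexes, with $A_0$ and $A'_0$ locally free.
\begin{enumerate}
\item If $\chi_0=\id$ and $\chi_1$ is surjective, then $\Th(\chi)$ is restriction to $\V(A_1')\subset\V(A_1)$.
\item If $\chi$ is injective with cokernel $(K\xrightarrow{\id}K)$, with $K$ locally free, then $\Th(\chi)$ is the inverse of the trace of $\V(A'_1)\to\V(A_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\chi$ is admissible, and (1) is the definition. In (2), $\chi$ is a quasi-isomorphism, so $\Th(\chi)$ is the identification $H_A(A_0)=H_{A'}(A_0)$. The trace is the transition map $H_{A'}(A_0')\to H_{A'}(A_0)$.
\end{proof}

For a two-term complex $F$ of locally free sheaves, \eqref{eqn:Euler} and the trace of the vector bundle $\V(F_1)\to S$ give an isomorphism
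\[
\theta_F:\Th(F)=\V(F_1)(F_0)_S\cong\V(F_1)(F+F_1)_S\xrightarrow{\tr}\Sigma^F1_S.
\]

\begin{proposition}\label{prop:Perfect}
The $\theta_F$ extend to isomorphisms $\theta_E:\Th(E)\to\Sigma^E1_S$ for all perfect complexes $E$ of Tor-amplitude in $[0,1]$, natural for isomorphisms in $D^b_G(S)$.
\end{proposition}

\begin{proof}
Let $P$ be a frame of $E$, and put $N=N_E(P)$ and $E_P=(N\to P)$. By \eqref{eqn:Four}, the maps $E_P\to\tau_{\le1}E\leftarrow E$ are quasi-isomorphisms. The sheaf $N$ is locally free, since $\Tor_1(N,\kappa)\cong h_2(E\otimes^L\kappa)=0$ for every residue field $\kappa$ of $S$. So we have isomorphisms
\begin{equation}\label{eqn:Theta}
H_E(P)=\Th(E_P)\xrightarrow{\theta_{E_P}}\Sigma^{E_P}1_S\cong\Sigma^E1_S.
\end{equation}

Let $P\subset P'$ have cokernel $K$, and put $N'=N_E(P')$. Lemma~\ref{lem:Frames}(1) gives the exact sequence $0\to E_P\to E_{P'}\to(K\xrightarrow{\id}K)\to0$. By (P2), the isomorphism $E+N'\cong P'$ is thus the sum of $E+N\cong P$ and $\id_K$. Compatibility of traces with the composition $\V(N')\to\V(N)\to S$ now says that the maps \eqref{eqn:Theta} form a cocone. This defines $\theta_E$.

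A quasi-isomorphism $E\to E'$ identifies $E_P$ with $E'_P$, compatibly with the maps to $\tau_{\le1}E$ and $\tau_{\le1}E'$. So $\theta$ is natural for quasi-isomorphisms, and hence for all isomorphisms in $D^b_G(S)$.
\end{proof}

\begin{remark}\label{rem:Flat}
Let $p:S'\to S$ be flat. Then $p^*$ takes frames to frames, and $p^*N_A(P)=N_{p^*A}(p^*P)$. Traces and restrictions commute with base change. We thus have $p^*\Th(A)\cong\Th(p^*A)$, naturally for admissible morphisms and compatibly with $\theta$.
\end{remark}

\section{The virtual fundamental class}\label{sec:Vir}

A perfect obstruction theory on $Z$ is a morphism $\phi:E\to\LL_{Z/B}$ in the derived category that is bijective on $h_0$ and surjective on $h_1$, with $E$ perfect of Tor-amplitude in $[0,1]$. For each embedding $i$ there is a canonical isomorphism $\tau_{\le1}\LL_{Z/B}\cong L_i$, natural in the pair $(Z,M)$ \cite[III.1.2]{Illusie}. So $\phi$ gives admissible morphisms $\phi_i:E\to L_i$ in $D^b_G(Z)$, and $\phi_{i'}=L(g)\circ\phi_i$ for $g:i'\to i$. Define a morphism in $\SH^G(Z)$ by
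\[
\Psi_i:\Sigma^E1_Z\xrightarrow{\theta_E^{-1}}\Th(E)\xrightarrow{\Th(\phi_i)}\Th(L_i)=\mfN_i(\Omega_M)_Z\xrightarrow{\res}\mfC_i(\Omega_M)_Z.
\]

\begin{theorem}\label{thm:Vir}
Let $\phi:E\to\LL_{Z/B}$ be a perfect obstruction theory on $Z\in\Sch^G/B$. The morphism
\[
\Phi_\phi:=\alpha_i^{-1}\circ\pi_{Z!}(\Psi_i):Z(E)_B\to\Cst_Z
\]
does not depend on $i$. For an isomorphism $\beta:E'\to E$ in $D^b_G(Z)$ we have $\Phi_{\phi\beta}=\Phi_\phi\circ\Sigma^\beta$.
\end{theorem}

\begin{proof}
Again it suffices to consider a morphism $g:i'\to i$. Lemmas~\ref{lem:Local}(1) and~\ref{lem:TwoTerm}(2) give $\Th(L(g))=\tr(\mfN(g))^{-1}$. By Lemmas~\ref{lem:Local}(2) and~\ref{lem:TrRes},
\[
\tr(\mfC(g))\circ\Psi_{i'}=\res\circ\tr(\mfN(g))\circ\Th(L(g))\circ\Th(\phi_i)\circ\theta_E^{-1}=\Psi_i.
\]
The last assertion is the naturality of $\theta$.
\end{proof}

\begin{definition}
The \emph{virtual fundamental class} of $(Z,\phi)$ is
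\[
[Z,\phi]^\vir:=[\Cst_Z]\circ\Phi_\phi\in\Hom_{\SH^G(B)}(Z(E)_B,\mS_B).
\]
\end{definition}

This group is the twisted Borel-Moore homology $\mS_B^{\mathrm{B.M.}}(Z,\V(E))$ of \cite{Levine}. The class with values in a ring spectrum is obtained by composing with the unit.

\section{Comparisons}\label{sec:Comp}

The construction is now complete. It remains to see that it agrees with the formulas of \cite{Levine}.

\subsection{Jouanolou covers}
We recall the choices in (C). Take an embedding $i:Z\to M$ and an affine space bundle $\tilde M\to M$ with $\tilde M$ affine. Let $p:\tilde Z\to Z$ and $\tilde\imath:\tilde Z\to\tilde M$ be the base changes, and put $W=\Omega_p$. By flatness, $\mfC_{\tilde\imath}=\mfC_i\times_Z\tilde Z$ and $D_{\tilde\imath}=D_i\times_M\tilde M$, and there is an exact sequence of complexes
\[
0\to p^*L_i\xrightarrow{\iota}L_{\tilde\imath}\xrightarrow{r}W\to0.
\]
An \emph{induced obstruction theory} gives a morphism $\tilde\phi:p^*E\oplus W\to L_{\tilde\imath}$ in $D^b_G(\tilde Z)$ such that $\tilde\phi|_{p^*E}=\iota\circ p^*\phi_i$ and $r\tilde\phi$ is the projection. A \emph{reduced normalized representative} is a factorization
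\[
\tilde\phi:p^*E\oplus W\xrightarrow{\tilde\beta}\tilde F\xrightarrow{\tilde\chi}L_{\tilde\imath}.
\]
Here $\tilde F$ is a two-term complex of locally free sheaves, $\tilde\beta$ is an isomorphism in $D^b_G(\tilde Z)$, and $\tilde\chi$ is a chain map with $\tilde\chi_0=\id$ and $\tilde\chi_1$ surjective.

The morphism of \cite[Proposition 7.2]{Levine} is the composition
\begin{multline}\label{eqn:Levine}
Z(E)_B\xrightarrow{\tr(p)^{-1}}\tilde Z(E+W)_B\xrightarrow{\Sigma^{\tilde\beta}}\tilde Z(\tilde F)_B\xrightarrow{\theta_{\tilde F}^{-1}}\V(\tilde F_1)(\Omega_{\tilde M})_B\\
\xrightarrow{\res}\mfC_{\tilde\imath}(\Omega_{\tilde M})_B\xrightarrow{\tr}\mfC_i(\Omega_M)_B,
\end{multline}
followed by $\alpha_i^{-1}$. The third arrow appears there as the Gysin map of the zero section. That map is by construction a right inverse of the trace of $\V(\tilde F_1)\to\tilde Z$, so it is $\theta_{\tilde F}^{-1}$. The virtual class attached to the choices is the composition of the first four arrows with the fundamental class of $\mfC_{\tilde\imath}$.

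\begin{theorem}\label{thm:Jouanolou}
For every set of choices, \eqref{eqn:Levine} equals $\alpha_i\circ\Phi_\phi$, and the composition of its first four arrows with $[\mfC_{\tilde\imath}]$ equals $[Z,\phi]^\vir$. In particular, {\rm(C)} holds.
\end{theorem}

\begin{proof}
Let $F:=\ker(r\tilde\chi)=(\tilde F_1\to p^*i^*\Omega_M)$, and let $\chi:F\to p^*L_i$ be the restriction of $\tilde\chi$. Since $\tilde Z$ is affine, $W$ is projective \cite[Lemma 2.17]{Hoyois}. So $\tilde\beta|_W$ is represented by a chain map $W\to\tilde F$, which is a section of $r\tilde\chi$. This section gives decompositions $\tilde F=F\oplus W$ and $L_{\tilde\imath}=p^*L_i\oplus W$ in which $\tilde\chi=\chi\oplus\id$. As $\tilde\beta$ respects both the inclusion of $W$ and the projection to $W$, it has the form $\beta\oplus\id$ for an isomorphism $\beta:p^*E\to F$. Hence $p^*\phi_i=\chi\beta$.

By Remark~\ref{rem:Flat}, Proposition~\ref{prop:Perfect} and Lemma~\ref{lem:TwoTerm}(1), $p^*\Psi_i$ is therefore the composition
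\[
\Sigma^{p^*E}1_{\tilde Z}\xrightarrow{\Sigma^\beta}\Sigma^F1_{\tilde Z}\xrightarrow{\theta_F^{-1}}\V(\tilde F_1)(\Omega_M)_{\tilde Z}\xrightarrow{\res}\mfC_{\tilde\imath}(\Omega_M)_{\tilde Z}.
\]
Applying $\pi_{\tilde Z!}\Sigma^W$ gives the three middle arrows of \eqref{eqn:Levine}. By (P3), the two outer arrows come from the values of $\tr(p)$ on the source and target of $\Psi_i$. Naturality of $\tr(p)$ now shows that \eqref{eqn:Levine} is $\pi_{Z!}(\Psi_i)=\alpha_i\circ\Phi_\phi$.

For the second assertion, the trace of $D_i\times_M\tilde M\to D_i$ is a morphism $\sK_{\tilde\imath}\to\sK_i$. Its fiber at $0$ is the last arrow of \eqref{eqn:Levine}, and its fiber at $1$ is the trace of $\tilde M\to M$. Naturality of $\spe$ gives $[\mfC_{\tilde\imath}]=[\mfC_i]\circ\tr$, as required.
\end{proof}

\subsection{The boundary map}
A unit $x$ on a smooth $B$-scheme $X$ defines a map $X_+\to\G_m=(\A^1\setminus0,1)$, and so a class $[x]\in\mS_B^{1,1}(X)$. The following relation is well known (see \cite{Morel, DI}). We include a proof that works in $\SH^G(B)$.

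\begin{lemma}\label{lem:Symbol}
$[-t]\cup[t]=0$ in $\mS_B^{2,2}(\A^1_B\setminus0)$.
\end{lemma}

\begin{proof}
Consider $\xi=[x]\cup[y]$ on the complement of the coordinate triangle in $\PP^2_B$. Suppose a line meets the triangle transversally at a $B$-point $b$ away from the vertices. By naturality of homotopy purity \cite[Theorem 1.3]{Hoyois}, the restriction of $\xi$ to the line extends across $b$ if and only if the residue of $\xi$ vanishes at $b$. This condition does not depend on the line.

Since $\xi$ is zero on the lines $x=1$ and $y=1$, its residues at $(1,0)$ and $(0,1)$ vanish. So on the line $x+y=1$ it extends to $\A^1$, hence is constant, hence has zero residue at infinity. The line $x+y=0$ has the same point at infinity. On that line $\xi$ therefore extends to $\PP^1\setminus0$, so it is constant, and its value at $(1,-1)$ is zero.
\end{proof}

Trivialize $\Omega_q$ by $dt$, so that $q_![1]\cong\Sigma^{-1}_{\G_m}q_\#$. Then $[t]$ becomes a map $\gamma:q_!1[1]\to\mS_B$. For $\sK\in\SH^G(\A^1_B)$ and $a:j^*\sK\to1$, put
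\[
\lambda(\sK,a):s_0^*\sK\xrightarrow{\partial}q_!j^*\sK[1]\xrightarrow{q_!(a)[1]}q_!1[1]\xrightarrow{\gamma}\mS_B,
\]
where $\partial$ is $\pi_!$ of the boundary map in (P1). This is natural in the pair $(\sK,a)$. By base change, the class of \cite[Definition 4.1]{Levine} on the special fiber of $D_i$ is
\[
\lambda_i:=\lambda(\sK_i,q^*\tr(\pi_M)).
\]
Let $u:=\lambda(1,\id)$ be its value for $Z=M=B$. This is the residue of $[t]$ at the origin, which is $1$ with the usual normalization. We use only that $u$ is independent of $Z$ and $i$.

\begin{proposition}\label{prop:Boundary}
Let $\nu$ be the involution of $\mfC_i(\Omega_M)_B$ induced by multiplication by $-1$ on the cone. Then $\lambda_i=u\circ[\mfC_i]\circ\nu$. Equivalently, if $\lambda_i$ is transported to $\mfC_i$ by the identification $f\mapsto-f/t$, it becomes $u\circ[\mfC_i]$.
\end{proposition}

\begin{proof}
Put $\sX=\pi_*\sK_i$, and let $a:q^*\sX\to j^*\sK_i\to1$ be the counit followed by $q^*\tr(\pi_M)$. Its fiber at $t=-1$ is $b:=\tr(\pi_M)\circ\ev_{-1}$. Regard $a$ as a map $\sX\wedge(\A^1\setminus0)_+\to\mS_B$. Then $\gamma\circ q_!(a)[1]$ is the desuspension of $a\cup[t]$. The difference $a-q^*b$ vanishes at $t=-1$, so it factors through the cofiber map $\id_\sX\wedge[-t]$. Lemma~\ref{lem:Symbol} gives $a\cup[t]=q^*b\cup[t]$. By naturality of $\lambda$,
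\[
\lambda_i\circ\ev_0=\lambda(\pi^*\sX,a)=\lambda(\pi^*\sX,q^*b)=u\circ b.
\]
Thus $\lambda_i=u\circ\tr(\pi_M)\circ\ev_{-1}\circ\ev_0^{-1}$. Finally, the involution $t\mapsto-t$ of $D_i$ over $M$ exchanges the fibers at $1$ and $-1$, and acts by $-1$ on $\mfC_i$. Hence $\ev_{-1}\circ\ev_0^{-1}=\spe\circ\nu$.
\end{proof}

So with the identification $f\mapsto-f/t$, Theorems~\ref{thm:Fund} and~\ref{thm:Jouanolou} hold for the classes defined by the boundary map. The sign cannot be dropped.

\begin{ex}\label{ex:Sign}
Let $G$ be trivial and $Z=B=\Spec\mathbb{R}$. For the identity embedding, the boundary class is the unit $u$. Now let $i$ embed $Z$ as the origin of $\A^1$. Then $\mfC_i=\A^1$, and $\pi_!1_{\A^1}$ is the dual of $(\PP^1,\infty)$, on which $x\mapsto-x$ acts by $\langle-1\rangle$. With the identification $f\mapsto f/t$, the proposition gives $\lambda_i\circ\alpha_i=\langle-1\rangle u$. This differs from $u$, since $\langle-1\rangle\neq1$ in the Grothendieck-Witt ring $\mS_B^{0,0}(B)=\operatorname{GW}(\mathbb{R})$ \cite{Morel}.
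\end{ex}

\end{document}
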